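\documentclass[11pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,cite,setspace,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs of two theorems on reconfiguring dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspace

\begin{abstract}
Suppose that a dominating set $D$ in a graph of order $n$ is to be changed into a dominating set $D'$, one vertex at a time, so that every intermediate set is dominating. Rautenbach and Redl showed that, in $4$-regular toroidal graphs, one may have to exceed $\max\{|D|,|D'|\}$ by $\Omega(\sqrt{n})$ vertices, and that an excess of $O(n^\alpha)$ suffices in hereditary classes with balanced separators of order $n\mapsto n^\alpha$, where $0<\alpha<1$. We give short self-contained proofs of both results. The lower bound needs neither an isoperimetric inequality nor a case analysis, and the upper bound follows from a single induction.
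\end{abstract}

\section{Introduction}

All graphs in this note are finite, undirected, and simple. For a graph $G$, we write $n(G)$ for its order and $N_G[u]$ for the closed neighborhood of a vertex $u$. A set of vertices is {\it dominating} if it meets every closed neighborhood. A {\it transformation} of $D$ into $D'$ is a sequence $D=D_0,D_1,\ldots,D_\ell=D'$ of dominating sets in which consecutive sets differ in exactly one vertex. If none of these sets has more than $k$ elements, then $D$ {\it $k$-transforms to} $D'$.

Haas and Seyffarth \cite{hase} and Suzuki et al.~\cite{sumoni} studied the values of $k$ for which any two dominating sets of order at most $k$ are joined in this way; see \cite{haetal} for algorithmic aspects and \cite{ni} for a survey. Bousquet et al.~\cite{bojoou} proved that $k=\Gamma(G)+{\rm tw}(G)+1$ is such a value, where $\Gamma(G)$ is the largest order of a minimal dominating set and ${\rm tw}(G)$ is the treewidth.

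Since $\Gamma(G)$ can be far larger than the two given sets, it is natural to compare $k$ with these sets themselves. Following Rautenbach and Redl \cite{rare}, let
$$\partial\gamma_G(D,D')=\min\{k: D\mbox{ $k$-transforms to }D'\}-\max\{|D|,|D'|\}.$$
Their paper has two main results, and we reprove both. The first is a lower bound.

\begin{theorem}[Rautenbach and Redl \cite{rare}]\label{theorem1}
For some constant $c>0$, there are $4$-regular toroidal graphs $G$ of arbitrarily large order that have dominating sets $D$ and $D'$ with $|D|=|D'|=n(G)/5$ and
$$\partial\gamma_G(D,D')\geq c\sqrt{n(G)}.$$
\end{theorem}

The second is an upper bound in terms of separators. A set $S$ of vertices of $G$ is a {\it balanced separator} if the remaining vertices can be split into two sets $A$ and $B$, each of order at most $2n(G)/3$, with no edge between them. A class of graphs has {\it balanced separators of order $n\mapsto n^\alpha$} if, for some constant $c_1>0$, each of its members $G$ has a balanced separator with at most $c_1n(G)^\alpha$ vertices. Proper minor-closed classes have this property for $\alpha=1/2$ \cite{alseth}, so the two bounds match for toroidal graphs.

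\begin{theorem}[Rautenbach and Redl \cite{rare}]\label{theorem2}
Let $0<\alpha<1$. For every hereditary class ${\cal G}$ with balanced separators of order $n\mapsto n^\alpha$, there is a constant $C>0$ such that all dominating sets $D$ and $D'$ in any graph $G\in{\cal G}$ satisfy
$$\partial\gamma_G(D,D')\leq Cn(G)^\alpha.$$
\end{theorem}

The assumption $\alpha>0$ is tacit in \cite{rare}, where a geometric series with ratio $(2/3)^\alpha$ is summed. We explain at the end why it cannot be dropped.

To our knowledge, the original proofs are the only earlier ones. For Theorem \ref{theorem1}, they stop a transformation when a fixed fraction of $D$ has been affected, apply the isoperimetric inequality of Bollob\'as and Leader \cite{bole} to an auxiliary torus, interpolate between the cardinalities covered by that inequality, and examine six local cases. We keep their graph and the idea of counting multiple domination. However, we stop at the last moment at which a whole row or column of $D$ is present, which makes isoperimetry unnecessary. This device is borrowed from the ``bridge'' arguments for the hard-core and Potts models \cite{nazobo,nazo}. Our Lemma \ref{lemma1} is essentially Case 1 of \cite[Lemma 4]{rare}; rotational symmetry shows that no other case is needed.

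For Theorem \ref{theorem2}, the original proof passes to a minimum dominating set, builds a tree of separators, and sweeps through its root-to-leaf paths in lexicographic order. Along the way, it compares two complementary mixtures of $D$ and $D'$ \cite[Lemma 5]{rare}. We observe that always moving to the smaller of two such mixtures gives a direct induction, without the minimum dominating set, the tree, or the sweep.

Sections \ref{section2} and \ref{section3} contain the two proofs, which rely on no external results.

\section{Proof of Theorem \ref{theorem1}}\label{section2}

We regard the square grid as the ring $\mathbb{Z}[i]$ of Gaussian integers. Let $a=2+i$, and let $k\geq 2$ be an integer. Let $G$ be the graph on $\mathbb{Z}[i]/(ka)$ in which $u$ is adjacent to $u\pm 1$ and $u\pm i$. This is the grid modulo the translations by $ka$ and $ika$, so $G$ is toroidal and has order $|ka|^2=5k^2$. As $|ka|>2$, distinct grid points at distance at most $2$ remain distinct in $G$. In particular, $G$ is simple and $4$-regular. Translations and multiplication by $i$ are automorphisms of $G$.

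Let
$$D=\big\{(x+yi)a: x,y\in\{0,\ldots,k-1\}\big\}\qquad\mbox{and}\qquad D'=D+1.$$
Thus $D$ consists of the multiples of $a$. It is the classical perfect code of Golomb and Welch \cite{gowe}; for the description by Gaussian integers, see \cite{mabega}. Modulo $a$ we have $i\equiv -2$, so $0,\pm1,\pm i$ represent the five residue classes. Hence $D$ and $D'$ are disjoint dominating sets of order $k^2=n(G)/5$. Fixing $y$ gives a {\it row} of $D$, and fixing $x$ gives a {\it column} of $D$.

Given a dominating set $X$, call a vertex $u$ {\it clean} if $|N_G[w]\cap X|=1$ for every vertex $w$ at distance at most $2$ from $u$.

\begin{lemma}\label{lemma1}
If $u\in X$ is clean and $X$ contains one of the four vertices $u\pm a$, $u\pm ia$, then $X$ contains all four.
\end{lemma}
\begin{proof}
We show that $u+\varepsilon a\in X$ implies $u-i\varepsilon a\in X$ for every $\varepsilon\in\{\pm1,\pm i\}$; applying this three times proves the lemma. After a translation and a rotation, we have $u=0$ and $\varepsilon=1$, so $0,2+i\in X$. The set $X$ meets
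$$N_G[1-i]=\{1,\ -i,\ 1-i,\ 2-i,\ 1-2i\}.$$
Since $0$ is clean, the vertices $1$ and $-i$ are dominated only by $0$, which excludes the first three elements. Likewise, the vertex $2$ is dominated only by $2+i$, which excludes the fourth. Therefore $X$ contains $1-2i=-ia$; see Figure \ref{fig1}.
\end{proof}

\begin{figure}[h]
\begin{center}
\unitlength 0.9mm
\begin{picture}(52,56)(-10,-35)
\multiput(0,-34)(14,0){3}{\line(0,1){54}}
\multiput(-6,-28)(0,14){4}{\line(1,0){40}}
\put(0,0){\circle*{3}}
\put(28,14){\circle*{3}}
\put(14,0){\makebox(0,0){\Large $\times$}}
\put(0,-14){\makebox(0,0){\Large $\times$}}
\put(14,-14){\makebox(0,0){\Large $\times$}}
\put(28,-14){\makebox(0,0){\Large $\times$}}
\put(14,-28){\circle{4}}
\put(2,2){\footnotesize $0$}
\put(16,2){\footnotesize $1$}
\put(30,2){\footnotesize $2$}
\put(30,16){\footnotesize $a$}
\put(2,-12){\footnotesize $-i$}
\put(16,-12){\footnotesize $1-i$}
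\put(30,-12){\footnotesize $2-i$}
\put(16,-26){\footnotesize $-ia$}
\end{picture}
\end{center}
\caption{If $0,a\in X$ and $0$ is clean, then the crossed vertices are not in $X$, and only $-ia$ can dominate $1-i$.}\label{fig1}
\end{figure}

Consider any transformation $D_0,\ldots,D_\ell$ of $D$ into $D'$. Let $X=D_j$ be the last set in it that contains a whole row or a whole column; by symmetry, say a row $R$. As $D'$ is disjoint from $D$, we have $j<\ell$. The set $D_{j+1}$ contains no column and misses only one vertex of $X$, so $X$ contains at most one column.

Take any of the at least $k-1$ columns not contained in $X$. Start at its vertex in $R$, and advance in steps of $ia$ until the first vertex $u$ with $u+ia\notin X$ is reached. Then $u\in X$. Moreover, $u-ia\in X$ if we have moved, and $u+a\in R\subseteq X$ if we have not. By Lemma \ref{lemma1}, the vertex $u$ is not clean. So at least $k-1$ vertices are not clean.

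Each of them is at distance at most $2$ from the set $W$ of vertices $w$ with $|N_G[w]\cap X|\geq 2$. A ball of radius $2$ has at most $13$ vertices, so $|W|\geq (k-1)/13$, and
$$5|X|=\sum_{w\in V(G)}|N_G[w]\cap X|\geq 5k^2+|W|\geq 5k^2+\frac{k-1}{13}.$$
As the transformation was arbitrary,
$$\partial\gamma_G(D,D')\geq \frac{k-1}{65}\geq\frac{k}{130}\geq \frac{\sqrt{n(G)}}{300}.$$
This proves Theorem \ref{theorem1} with $c=1/300$. $\Box$

\section{Proof of Theorem \ref{theorem2}}\label{section3}

Let $c_1$ be the separator constant of ${\cal G}$, let $G\in{\cal G}$, and let
$$C=\frac{c_1}{1-(2/3)^\alpha},\qquad\mbox{so that}\qquad c_1+C(2/3)^\alpha=C.$$
For $U\subseteq V(G)$, let $N_G(U)$ be the set of vertices outside $U$ that have a neighbor in $U$. The theorem is the case $U=V(G)$ of the following lemma.

\begin{lemma}\label{lemma2}
If two dominating sets $D$ and $D'$ in $G$ agree outside a set $U$ and both contain $N_G(U)$, then $\partial\gamma_G(D,D')\leq C|U|^\alpha$.
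\end{lemma}
\begin{proof}
We use induction on $|U|$. If $U$ is empty, then $D=D'$. Otherwise, since $G[U]\in{\cal G}$, we can partition $U$ into sets $S$, $A$, and $B$ with $|S|\leq c_1|U|^\alpha$, with $|A|,|B|\leq 2|U|/3$, and with no edge between $A$ and $B$. The dominating sets $X=D\cup S$ and $X'=D'\cup S$ agree outside $A\cup B$ and have order at most
$$m=\max\{|D|,|D'|\}+c_1|U|^\alpha.$$
The two mixtures
$$Y=(X\setminus A)\cup(X'\cap A)\qquad\mbox{and}\qquad Z=(X\setminus B)\cup(X'\cap B)$$
satisfy $|Y|+|Z|=|X|+|X'|\leq 2m$. Exchanging the names of $A$ and $B$ if necessary, we may assume that $|Y|\leq m$.

The set $Y$ agrees with $X$ outside $A$, and with $X'$ outside $B$. All three sets contain $S\cup N_G(U)$, and hence $N_G(A)\cup N_G(B)$. To see that $Y$ is dominating, let $v\notin Y$. If $v\notin A$, then $N_G[v]$ avoids $A$, because $N_G(A)\subseteq Y$. If $v\in A$, then $N_G[v]$ avoids $B$. Thus $N_G[v]\cap Y$ equals $N_G[v]\cap X$ or $N_G[v]\cap X'$, and is not empty.

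Now pass from $D$ to $X$ by adding vertices, from $X$ to $Y$ by the induction hypothesis for $A$, from $Y$ to $X'$ by the induction hypothesis for $B$, and from $X'$ to $D'$ by removing vertices. Every set on the way is dominating and has order at most
$$m+C\big(2|U|/3\big)^\alpha=\max\{|D|,|D'|\}+C|U|^\alpha.$$
This proves the lemma, and with it Theorem \ref{theorem2}.
\end{proof}

We close by explaining why $\alpha$ must be positive. For $\alpha<0$, the graphs of maximum degree at most $1$ are a counterexample. Their large members have empty balanced separators, while $\partial\gamma_G(D,D')\geq 1$ for distinct minimum dominating sets.

For $\alpha=0$, we use a result of de Berg et al.~\cite{bejamu}. For every $t$, there is a graph $H$ of treewidth at most $2$ with independent sets $I$ and $J$ of equal order such that every sequence of independent sets leading from $I$ to $J$ by single additions and removals contains a set of order at most $|I|-t$. Form $G$ from $H$ by adding, for each edge $e$, a vertex $v_e$ adjacent to both ends of $e$, as well as one vertex $z$ adjacent to all of $V(H)$. The graphs of treewidth at most $3$ include $G$ and have balanced separators of bounded order. The sets $D=\{z\}\cup(V(H)\setminus I)$ and $D'=\{z\}\cup(V(H)\setminus J)$ are dominating in $G$. Deleting $z$ and replacing each $v_e$ by a fixed end of $e$ turns a transformation of $D$ into $D'$ into a sequence of vertex covers of $H$ that are no larger and change by at most one vertex per step. Taking complements gives $\partial\gamma_G(D,D')\geq t-1$.

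\end{document}
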